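# Robust mean estimation with sharp constants at all confidence levels: an approach based on variance-constrained weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an estimator of the mean that depends neither on the confidence level nor on the number $O$ of adversarial outliers among $N$ observations. If the variance $\sigma^2$ is known, its error at confidence $1-e^{-s}$ is at most $(1+o(1))\,\sigma(\sqrt{2s}+2\sqrt O)/\sqrt N$ as $s\to\infty$. This holds simultaneously for all $s,O\le K$, for any prescribed $K=o(N)$, and uniformly over the distribution. Neither constant can be reduced. We also find the optimal constants when only an upper bound on $\sigma$ is available. A version that uses no information about the distribution is asymptotically efficient and attains the constant $\sqrt2+o(1)$, over essentially the same range of $s$, for every distribution with finite variance.

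## 1. Introduction.

Throughout, $X$ is a random variable with law $P$, mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and $\mathcal P_{2,\sigma}$ is the set of laws with variance $\sigma^2$. Let $X_1,\dots,X_N$ be independent copies of $X$. We observe an *$O$-corruption* of this sample, that is, a vector $(Y_1,\dots,Y_N)$ with $Y_i\ne X_i$ for at most $O$ indices. The corruption may depend on the sample in any way. We write $\varepsilon=O/N$.

When $O=0$, one would like a single estimator $\widehat\mu$ to satisfy
$$
\Pr\Big(|\widehat\mu-\mu|>C\sigma\sqrt{s/N}\Big)\le 2e^{-s}\qquad\text{for all }0<s\le\psi(N). \tag{1.1}
$$
Normal distributions force $C\geq\sqrt2$ for large $s$ [3]. The estimator should also tolerate outliers and be asymptotically efficient, meaning that $\sqrt N(\widehat\mu-\mu)\xrightarrow{d}\mathcal N(0,\sigma^2)$.

Minsker and Ndaoud [12] combined these properties by weighting block means with the inverse block standard deviations. Their constant $C$ is unspecified. Their range $\psi(N)$ is at best of order $\sqrt N$, and under two moments it depends on $P$ and may grow arbitrarily slowly. Their outliers are independent of the sample, and their procedure for unknown $O$ takes $s$ as an input.

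The estimators known to attain $\sqrt2+o(1)$ are either tuned to one value of $s$ [3, 9, 15] or need more than two moments to cover a range of values [5, 11, 13]. Devroye, Lerasle, Lugosi and Oliveira [5] asked for which families of distributions, and over which ranges, a single estimator can have the sharp constant. To our knowledge this has remained open even for $\mathcal P_{2,\sigma}$.

We construct estimators that depend on neither $s$ nor $O$ and have the following properties. Here $K=o(N)$ is any sequence tending to infinity.

**(a)** If $\sigma$ is known, the leading terms of the error are $\sigma\sqrt{2s/N}+2\sigma\sqrt\varepsilon$ for $s,O\le K$, uniformly over $\mathcal P_{2,\sigma}$.

**(b)** If only a bound $\sigma\le\sigma_+$ is known, they are
$$
\sigma\sqrt{f(\sigma_+^2/\sigma^2)\,\frac sN}+(\sigma+\sigma_+)\sqrt\varepsilon,\qquad\text{where}\quad f(u):=\frac{(u-1)^2}{u\log u-u+1},\quad f(1):=2 .
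$$
Both coefficients are optimal for every $\sigma\le\sigma_+$.

**(c)** If nothing is known, (1.1) holds with $C=\sqrt2+o(1)$ and $\psi(N)=K/2$ for every $P$ with finite variance, and outliers cost at most $10\sigma\sqrt\varepsilon$. No estimator achieves a range linear in $N$ for every such $P$.

**(d)** In all three cases the estimator is asymptotically efficient.

Section 2 defines the estimator. Section 3 contains the main results and compares them with earlier work. Section 4 treats unknown variance, and the proofs are in Section 5.

## 2. Construction of the estimator.

We start from a property of self-normalized sums. Delyon's inequality [4], $e^{a-a^2/6}\le1+a+a^2/3$, implies that
$$
\Pr\Big(\bar X_N-\mu>\sqrt{\tfrac{2s(v^2+2\sigma^2)}{3N}},\ \ \tfrac1N\textstyle\sum_i(X_i-\mu)^2\le v^2\Big)\le e^{-s}\qquad\text{for all }s,v>0,
$$
where $\bar X_N$ is the sample mean. For $v=\sigma$ this is the Gaussian bound. The sample mean therefore needs correcting only when the empirical variance is too large, and this criterion involves neither $s$ nor $O$.

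Given a center $m\in\mathbb R$ and a scale $V>0$, let $b$ be the smallest nonnegative number such that
$$
\frac1N\sum_{i=1}^N w_i(Y_i-m)^2\le V^2,\qquad w_i:=\frac1{1+b(Y_i-m)^2}. \tag{2.1}
$$
The left side is continuous and non-increasing in $b$ and tends to $0$, so $b$ exists and can be found by bisection. Define
$$
\widehat\mu(m,V):=m+\frac1N\sum_{i=1}^N w_i\,(Y_i-m), \tag{2.2}
$$
and set $\widehat\mu(m,0):=m$. If $b=0$, this is the sample mean. If $b>0$, equality holds in (2.1). In both cases the removed mass satisfies
$$
r:=\sum_{i=1}^N(1-w_i)=NbV^2. \tag{2.3}
$$

The weights maximize $\sum_i(\log w_i-w_i)$ under the constraint in (2.1), so they are a form of empirical likelihood [14]. The shape (2.2) is that of the Lee–Valiant estimator [9], which uses other weights and fixes the removed mass at $s/3$; see also [2]. Down-weighting until the variance is small is a standard device in algorithmic robust statistics, where it gives sub-Gaussian rates up to constant factors [6].

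To choose $m$, fix an integer $K\ge1$ and take $8K$ disjoint blocks of $n:=\lfloor N/(8K)\rfloor$ indices each. Let $m_K$ be a median of the block means of the $Y_i$.

## 3. Main results.

### 3.1. Preliminaries.

Let $Z=(X-\mu)/\sigma$. For $z>0$, $\beta>0$ and $a\in\mathbb R$, put
$$
D(z):=\mathbb E\big[Z^2\min(1,z|Z|)\big],\qquad q_\beta(a):=\max\big(e^{a-\beta a^2},\,1+a+a^2/3\big).
$$
The function $D$ is non-decreasing, takes values in $(0,1]$, and tends to $0$ as $z\to0$. The first lemma shows where $f$ comes from.

**Lemma 3.1.** *The function $f$ is increasing, and $f(cu)\le cf(u)$ for $c\ge1$. For every $\rho\ge1$ there are $A,B>0$ such that $A+B\rho=f(\rho)$ and $q_{B/4}(a)\le1+a+Aa^2/4$ for all $a$.*

The second lemma bounds the contribution of one weighted observation. Bounding such contributions by a logarithm is an idea of Catoni [3] and of Lee and Valiant [9]. The parameter $\gamma$ will let us treat the confidence level and the outliers together.

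**Lemma 3.2.** *For all $\beta>0$, $a\in\mathbb R$, $y\ge0$ and $0<\gamma\le1$,*
$$
\frac{a-\beta a^2-(\gamma^{-1}-1)a^2/4+\gamma y}{1+y}\le\log\big(q_\beta(a)+\gamma y\big).
$$

The third lemma handles the dependence of $b$ on the data. It is a consequence of a maximal inequality of Ming, Ramdas, Shen, Wang and Waudby-Smith [10]. We include a short proof that follows their association argument.

**Lemma 3.3.** *Let $E_1,\dots,E_N$ be independent and nonnegative with $\mathbb EE_i\le1$. Then for $x\geq 0$,*
$$
\Pr\Big(\sup_{t\ge0}\Big[\sum_{i=1}^N\log(1+tE_i)-Nt\Big]>x\Big)\le e^{-x}.
$$

### 3.2. Non-asymptotic deviation inequalities.

The main theorem allows $m$ and $V$ to depend on the data arbitrarily.

**Theorem 3.1.** *Let $0\le\tau\le1/4$, $v\ge(1+3\tau)\sigma$ and $1\le s\le N/16$. Put $\rho=v^2/\sigma^2$, $D_s=D(\sqrt{2s/N})$ and*
$$
L=\min\left\{\sqrt{f(\rho)},\ \ \sqrt2\Big(1+\frac{2+\rho}{2\log(1/D_s)}\Big)\right\},
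$$
*where the second entry is $+\infty$ if $D_s=1$. With probability at least $1-18se^{-s}$, the inequality*
$$
|\widehat\mu(m,V)-\mu|\le L\sigma\sqrt{\frac sN}+\big((1+\tau)\sigma+v\big)\sqrt{\frac ON}
$$
*holds simultaneously for all $O\le N/16$, all $O$-corruptions, and all $(m,V)$ such that*
$$
|m-\mu|\le\tau\sigma,\qquad(1+2\tau)\sigma\le V\le v-\tau\sigma. \tag{3.1}
$$

Suppose now that a bound $\sigma_+\ge\sigma$ is given. Define
$$
\widehat\mu_K:=\widehat\mu\big(m_K,\ (1+2\sqrt{8/n})\,\sigma_+\big).
$$

**Theorem 3.2.** *Let $1\le s\le K\le N/1024$ and $\sigma\le\sigma_+$. With probability at least $1-19se^{-s}$, for all $O\le K$ and all $O$-corruptions,*
$$
|\widehat\mu_K-\mu|\le\Big(1+25\sqrt{\tfrac KN}\Big)\left(\sigma\sqrt{f\Big(\frac{\sigma_+^2}{\sigma^2}\Big)\frac sN}+(\sigma+\sigma_+)\sqrt{\frac ON}\right).
$$
*For $\sigma=\sigma_+$, the right side equals $\big(1+25\sqrt{K/N}\big)\,\sigma\big(\sqrt{2s}+2\sqrt O\big)/\sqrt N$.*

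**Remark 3.1.** Replacing $s$ by $s+\log s+5$ brings the failure probability below $e^{-s}$, both here and in Theorem 4.1. The polynomial factor therefore does not affect the leading constant. As in [9], this constant refers to the limit $s\to\infty$, $s/N\to0$.

### 3.3. Asymptotic efficiency.

**Theorem 3.3.** *Fix $P$ and let $O=0$. Let $\tau_N\in(0,1/4]$ satisfy $\sqrt N\tau_N\to\infty$. Suppose that $|m-\mu|\le\tau_N\sigma$ and $V\ge(1+2\tau_N)\sigma$ with probability tending to $1$. Then $\sqrt N(\widehat\mu(m,V)-\bar X_N)\to0$ in probability, and hence*
$$
\sqrt N\big(\widehat\mu(m,V)-\mu\big)\xrightarrow{d}\mathcal N(0,\sigma^2).
$$
*This applies to $\widehat\mu_K$ whenever $\sigma\le\sigma_+$, $K\to\infty$ and $K\le N/1024$.*

### 3.4. Lower bounds.

Both coefficients in Theorem 3.2 are optimal among estimators that converge at the rate $N^{-1/2}$ on clean data of variance $\sigma_+^2$.

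**Theorem 3.4.** *Let $0<\sigma\le\sigma_+$. Let $T_N$ be estimators such that, for some $C_0$, all large $N$ and $O=0$,*
$$
\sup_{P\in\mathcal P_{2,\sigma_+}}\Pr\big(|T_N-\mu|>C_0/\sqrt N\big)\le1/4. \tag{3.2}
$$

*(i) Let $L^2<f(\sigma_+^2/\sigma^2)$, $s_N\to\infty$ and $s_N=o(N)$. There is $\theta<1$ such that, for large $N$ and $O=0$,*
$$
\sup_{P\in\mathcal P_{2,\sigma}}\Pr\big(|T_N-\mu|>L\sigma\sqrt{s_N/N}\big)\ge e^{-\theta s_N}.
$$

*(ii) Let $L<\sigma+\sigma_+$, $O_N\to\infty$ and $O_N=o(N)$. For large $N$ there are $P\in\mathcal P_{2,\sigma}$ and an $O_N$-corruption under which $|T_N-\mu|>L\sqrt{O_N/N}$ with probability at least $1/2$.*

**Remark 3.2.** Suppose that $\sigma$ is known to lie in $[\sigma_+/R,\sigma_+]$. By Theorems 3.2 and 3.4, the smallest leading constant of a single estimator covering all levels $1\le s\le K$, where $K\to\infty$ and $K=o(N)$, is exactly
$$
\sqrt{f(R^2)}=\frac{R^2-1}{\sqrt{2R^2\log R-R^2+1}} .
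$$
This equals $\sqrt2$ only for $R=1$, which answers the question of [5] for these families. The upper bound in [5, Theorem 3.2] is $4e\sqrt{2+4\log2}\,R\approx 24R$. For $R=2$ it is about $47.5$, while the optimal constant is about $1.88$.

### 3.5. Comparison with existing techniques.

Catoni's estimator [3] attains $\sqrt2+o(1)$ for known $\sigma$, and van Parys and Zwart [15] find the exact optimal exponent at a prescribed error margin. Lee and Valiant [9] attain $\sqrt2+o(1)$ without knowing $\sigma$. Their estimator is also robust and asymptotically efficient [8], and the sharp constant has been extended to $\mathbb R^d$ [16]. In all these results the sharp constant is guaranteed at the one level that the estimator receives as an input.

For a single estimator covering many levels, the sharp constant was known under stronger moment assumptions:

- Devroye et al. [5, Theorem 3.6] assume kurtosis at most $\kappa$ and cover $s=o((N/\kappa)^{2/3})$.
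- Oliveira, Orenstein and Rico [13] assume $p>2$ moments and cover $s=o(N^{(p-2)/(3p-4)})$ with the trimmed mean.
- Minsker [11] assumes $p>2$ moments and covers a window of values of $s$ determined by the block sizes.

Theorems 3.2 and 4.1 need two moments and cover any range $s\le K=o(N)$. They also adapt to an unknown number of adversarial outliers.

Some guarantees in the literature are not implied by ours. Estimators tuned to $\varepsilon$ achieve the rate $\varepsilon^{1-1/p}$ under $p$ moments [12, 13], whereas we prove only $\sqrt\varepsilon$. The second-order terms in [5, 13] are smaller than the logarithmic one in Theorem 4.1. Finally, Theorem 3.4 treats the two coefficients separately, and we do not claim that their sum is optimal when $s$ and $O$ are comparable.

## 4. Adaptation to the unknown variance.

Let $\widehat\sigma_j^2$ be the empirical variance of the $Y_i$ in the $j$-th block, normalized by $n$. Define
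$$
\widetilde\mu_K:=\widehat\mu\big(m_K,\ 3\,\mathrm{median}(\widehat\sigma_1,\dots,\widehat\sigma_{8K})\big).
$$
A similar scale estimator appears in [7]. Without knowledge of $\sigma$, (1.1) cannot hold uniformly over all distributions [5, Theorem 3.2]. We use the same parameter as Minsker and Ndaoud,
$$
\zeta:=\inf\big\{a>0:\ \mathbb E[Z^2\mathbf 1\{|Z|\le a\}]\ge1/2\big\},
$$
which is finite for every $P$.

**Theorem 4.1.** *Suppose that $\lfloor N/(8K)\rfloor\ge400\zeta^2$, and let $1\le s\le K$. With probability at least $1-21se^{-s}$, for all $O\le K$ and all $O$-corruptions,*
$$
|\widetilde\mu_K-\mu|\le\min\left\{5,\ \sqrt2\Big(1+\frac{39}{\log(1/D_s)}\Big)\right\}\sigma\sqrt{\frac sN}+10\,\sigma\sqrt{\frac ON}.
$$

If $K=o(N)$, the leading constant is $\sqrt2+o(1)$ uniformly over any family in which $Z^2$ is uniformly integrable. If $\mathbb EZ^4\le\kappa$, then $\zeta^2\le2\kappa$ and $D(z)\le z\sqrt\kappa$, so $K=o(N/\kappa)$ suffices.

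**Corollary 4.1.** *Fix any sequence $K\to\infty$ with $K=o(N)$, and let $O=0$. For every $P$ with finite variance, $\sqrt N(\widetilde\mu_K-\mu)\xrightarrow{d}\mathcal N(0,\sigma^2)$. Moreover, for every $\eta\in(0,1)$ and all $N\ge N_0(P,\eta)$,*
$$
\Pr\Big(|\widetilde\mu_K-\mu|>(1+\eta)\,\sigma\sqrt{2s/N}\Big)\le2e^{-s}\qquad\text{for all }0<s\le K/2 .
$$

For instance, $K=\lfloor N/\log N\rfloor$ gives an estimator with no input other than the data. The condition $K=o(N)$ cannot be relaxed.

**Proposition 4.1.** *No sequence of estimators has the following property: for every $P$ with finite variance there are $C,c>0$ such that (1.1) holds with $\psi(N)=cN$ for all large $N$.*

## 5. Proofs.

### 5.1. Proof of Lemma 3.1.

Let $\ell_t(u)=1-t+tu$. Taylor's formula for $u\log u$ at $u=1$ gives
$$
\frac1{f(u)}=\int_0^1\frac{1-t}{\ell_t(u)}\,dt .
$$
By the Cauchy–Schwarz inequality, for all $u,\rho>0$,
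$$
f(u)\le f(\rho)^2\int_0^1\frac{(1-t)\,\ell_t(u)}{\ell_t(\rho)^2}\,dt=:A_\rho+B_\rho u,
$$
with equality at $u=\rho$. Thus $f$ is a minimum of affine functions with positive coefficients. It is therefore concave and increasing, and $f(cu)\le cf(u)$ for $c\ge1$. By concavity, the intercept $A_\rho$ of the tangent is non-decreasing in $\rho$. Hence $A_\rho\ge A_1=4\int_0^1(1-t)^2dt=4/3$ for $\rho\ge1$.

Write $A=A_\rho$ and $B=B_\rho$. For all $u>0$ and $a\in\mathbb R$,
$$
u\log u-u+1\ge\frac{(u-1)^2}{A+Bu}\ge a(u-1)-\frac{a^2}4(A+Bu).
$$
Take $u=e^{a-Ba^2/4}$. The term $u\log u=ua-Bua^2/4$ cancels, leaving $u\le1+a+Aa^2/4$. Since $A/4\ge1/3$, the same bound holds for $q_{B/4}(a)$. ∎

### 5.2. Proof of Lemma 3.2.

Write $q=q_\beta(a)$, $z=\gamma y$ and $\ell=\log(q+z)$. Then
$$
(1+y)\ell=(1+z)\ell+(\gamma^{-1}-1)\,z\ell .
$$
It suffices to show that $(1+z)\ell\ge a-\beta a^2+z$ and that $z\ell\ge-a^2/4$.

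Concavity of the logarithm gives $\log\frac{q+z}{1+z}\ge\frac{\log q}{1+z}$. Together with $(1+z)\log(1+z)\ge z$, this yields $(1+z)\ell\ge\log q+z\ge a-\beta a^2+z$.

The second inequality is clear if $q\ge1$. If $q<1$, put $x=q+z$ and use $\log x\ge1-1/x$:
$$
z\ell\ge(x-q)(1-1/x)=x+q/x-1-q\ge-(1-\sqrt q)^2 .
$$
Since $q\ge(1+a/2)^2$, we have $0<1-\sqrt q\le|a|/2$. ∎

### 5.3. Proof of Lemma 3.3.

Let $M_t=\prod_ie^{-t}(1+tE_i)$, and let $M_t^{(i)}$ be the same product without its $i$-th factor. Then $M_0=1$ and
$$
\frac{dM_t}{dt}=\sum_ie^{-t}(E_i-1-tE_i)M_t^{(i)}\le\sum_ie^{-t}(E_i-1)M_t^{(i)}.
$$
Let $T=\inf\{t:M_t>e^x\}$ and $I_t=\mathbf 1\{T\ge t\}=\mathbf 1\{\max_{u\le t}M_u\le e^x\}$. The variable $I_t$ is a non-increasing function of each $E_i$. By Chebyshev's association inequality,
$$
\mathbb E\big[(E_i-1)I_t\mid E_j,\ j\ne i\big]\le(\mathbb EE_i-1)\,\mathbb E\big[I_t\mid E_j,\ j\ne i\big]\le0 .
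$$
Since $M_t^{(i)}\ge0$ does not depend on $E_i$, for every finite $t_0$ we get
$$
\mathbb EM_{T\wedge t_0}=1+\int_0^{t_0}\mathbb E\Big[\frac{dM_t}{dt}I_t\Big]dt\le1 .
$$
Fubini's theorem applies because $dM_t/dt$ is affine in each $E_i$, with bounded coefficients on $[0,t_0]$. By continuity, $M_T=e^x$ when $T<\infty$. Hence $\Pr(T\le t_0)\le e^{-x}$, and we let $t_0\to\infty$. ∎

### 5.4. Proof of Theorem 3.1.

By translation equivariance we may assume that $\mu=0$. Put
$$
\bar\sigma=(1+\tau)\sigma,\qquad\xi(x)=(|x|+\tau\sigma)^2/\bar\sigma^2,
$$
so that $\mathbb E\xi(X)\le1$. If $V\ge(1+2\tau)\sigma$ and $\tau\le1/4$, then
$$
1-\frac{\bar\sigma^2}{V^2}\ge\frac{\tau(2+3\tau)}{(1+2\tau)^2}\ge\tau. \tag{5.1}
$$
Fix $\beta>0$ and $0<\lambda\le1/(2\sigma)$. Write
$$
q_i=q_\beta(\lambda X_i),\qquad \xi_i=\xi(X_i),\qquad \bar q=\mathbb Eq_1,\qquad \Lambda=N(\bar q-1).
$$
Note that $1\le\bar q<\infty$ and $q_i\ge1/4$.

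**Step 1: an event that depends only on the clean sample.** We claim that
$$
\sum_{i=1}^N\log(q_i+t\xi_i)\le s+\Lambda+Nt\qquad\text{for all }t\ge0 \tag{5.2}
$$
with probability at least $1-(2+2s+\Lambda+N\lambda^2\sigma^2)e^{-s}$.

Define
$$
H=\sum_i\log(q_i/\bar q),\qquad G=\sup_{t\ge0}\Big[\sum_i\log(1+t\xi_i/q_i)-Nt\Big].
$$
Since $N\log\bar q\le\Lambda$, inequality (5.2) holds whenever $H+G\le s$.

The identity $(1+a+a^2/3)(1-a+a^2)=1+a^2(1+a)^2/3$ shows that $1/q_\beta(a)\le1-a+a^2$. Hence $\mathbb Ee^{-H}\le\exp(\Lambda+N\lambda^2\sigma^2)$. With $u=s+\Lambda+N\lambda^2\sigma^2$, Markov's inequality gives $\Pr(H<-u)\le e^{-s}$.

Let $Q$ be the law of the sample that has density $e^H$ with respect to the original law. Under $Q$, the variables $\xi_i/q_i$ are independent with mean $\mathbb E\xi_1/\bar q\le1$. Lemma 3.3 therefore gives $Q(e^G>x)\le1/x$ for $x\ge1$. On the event $\{H\ge-u,\ H+G>s\}$ we have $e^{-H}\le e^{-s}\min(e^G,e^{s+u})$. Consequently,
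$$
\Pr(H\ge-u,\ H+G>s)\le e^{-s}\,\mathbb E_Q\min(e^G,e^{s+u})\le(1+s+u)e^{-s}.
$$
Adding the two probabilities proves the claim.

**Step 2: a deterministic bound.** Assume (5.2). Take any $O$-corruption with $\varepsilon\le1/16$ and any $(m,V)$ satisfying (3.1). We show that
$$
\widehat\mu(m,V)\le\frac{s+\Lambda}{N\lambda}+\beta\lambda v^2+(\bar\sigma+v)\sqrt\varepsilon. \tag{5.3}
$$
With $b$ and $w_i$ as in (2.1), set
$$
c_1=\frac{\sqrt\varepsilon}{2\bar\sigma},\qquad c_2=\frac{\sqrt\varepsilon}{2v},\qquad\gamma=\frac\lambda{\lambda+4c_2},\qquad t=(\gamma b+\lambda c_1)\bar\sigma^2,
$$
$$
h(x)=\lambda x-(\beta\lambda^2+\lambda c_2)x^2,\qquad\varphi_i=w_ih(Y_i)+\gamma(1-w_i),\qquad g_i=\log(q_i+t\xi_i).
$$

Suppose that $Y_i=X_i$. Apply Lemma 3.2 with $a=\lambda X_i$ and $y=b(X_i-m)^2$. Since $(\gamma^{-1}-1)a^2/4=\lambda c_2X_i^2$, the left side of the lemma is $\varphi_i$. Since $\gamma y\le t\xi_i$, we obtain $\varphi_i\le g_i$.

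Suppose that $Y_i\ne X_i$, so that $c_1,c_2>0$. Then $\varphi_i\le\max(\sup h,\gamma)\le\lambda/(4c_2)$. Also $t\xi_i\ge\lambda c_1X_i^2$, so
$$
g_i\ge\log\min_x\Big(1+\lambda x+\big(\tfrac{\lambda^2}4+\lambda c_1\big)x^2\Big)=-\log\Big(1+\frac\lambda{4c_1}\Big)\ge-\frac\lambda{4c_1}.
$$
Thus $\varphi_i\le g_i+\lambda(\bar\sigma+v)/(2\sqrt\varepsilon)$ for each of the at most $\varepsilon N$ corrupted indices. Summing over $i$ and using (5.2),
$$
\sum_i\varphi_i\le s+\Lambda+\gamma Nb\bar\sigma^2+\lambda N\Big(c_1\bar\sigma^2+\frac{(\bar\sigma+v)\sqrt\varepsilon}2\Big). \tag{5.4}
$$

We now bound the same sum from below. By (2.2), $\sum_iw_iY_i=N\widehat\mu-rm$. By Minkowski's inequality and (2.1), $\sum_iw_iY_i^2\le N(V+|m|)^2\le Nv^2$. Therefore
$$
\sum_i\varphi_i\ge\lambda N\widehat\mu-(\beta\lambda^2+\lambda c_2)Nv^2+(\gamma-\lambda\tau\sigma)\,r. \tag{5.5}
$$
We have $\lambda\sigma/\gamma=\lambda\sigma+2\sqrt\varepsilon\,\sigma/v\le1$. Hence, by (2.3) and (5.1),
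$$
(\gamma-\lambda\tau\sigma)\,r\ge\gamma(1-\tau)NbV^2\ge\gamma Nb\bar\sigma^2 .
$$
So the terms containing $b$ cancel when we combine (5.4) and (5.5). Since $c_1\bar\sigma^2+c_2v^2=(\bar\sigma+v)\sqrt\varepsilon/2$, inequality (5.3) follows.

**Step 3: the choice of $\lambda$ and $\beta$.** We make one of two deterministic choices, according to which entry attains the minimum in $L$.

*First entry.* Take $A,B$ from Lemma 3.1, $\beta=B/4$ and $\lambda=2\sqrt{s/(N\sigma^2f(\rho))}$. Then $\Lambda\le N\lambda^2\sigma^2A/4\le s$, and
$$
\frac{s+\Lambda}{N\lambda}+\beta\lambda v^2\le\frac s{N\lambda}+\frac{\lambda\sigma^2f(\rho)}4=\sigma\sqrt{\frac{f(\rho)s}N}.
$$

*Second entry.* Here $D_s<1$. For all $a$,
$$
q_\beta(a)\le1+a+a^2/2+e^{1/(4\beta)}a^2\min(1,|a|).
$$
For $|a|\le1$ this follows from $e^a\le1+a+a^2/2+|a|^3$. For $|a|>1$ it follows from $e^{a-\beta a^2}\le e^{1/(4\beta)}$ and $1+a+a^2/2>0$.

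Take $\lambda=\sigma^{-1}\sqrt{2s/N}$ and $\beta=1/(2\log(1/D_s))$. Then $e^{1/(4\beta)}=D_s^{-1/2}$, so $\Lambda\le s(1+2\sqrt{D_s})\le3s$. Using $\sqrt{D_s}\le1/\log(1/D_s)$,
$$
\frac{s+\Lambda}{N\lambda}+\beta\lambda v^2\le\sigma\sqrt{\frac{2s}N}\big(1+\sqrt{D_s}+\beta\rho\big)\le\sigma\sqrt{\frac{2s}N}\Big(1+\frac{2+\rho}{2\log(1/D_s)}\Big).
$$

In both cases $N\lambda^2\sigma^2\le2s$, where in the first case we use $f(\rho)\ge2$. In particular $\lambda\sigma\le1/2$, as required. By Step 1, (5.2) fails with probability at most $(2+7s)e^{-s}\le9se^{-s}$. Applying the same argument to $-X$ bounds the other tail. ∎

### 5.5. Proofs of Theorems 3.2 and 4.1.

We use the usual median argument. Suppose that a statistic of a clean block falls outside an interval $I$ with probability at most $1/8$. By Hoeffding's inequality, with probability at least $1-e^{-K}$, fewer than $3K$ of the $8K$ clean blocks give a value outside $I$. On this event the median lies in $I$ for every corruption with $O\le K$.

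Put $\tau=\sqrt{8/n}$. Chebyshev's inequality and the median argument give $|m_K-\mu|\le\tau\sigma$ with probability at least $1-e^{-K}$.

*Proof of Theorem 3.2.* Here $n\ge128$, so $\tau\le1/4$. Also $N/(8K)<129n/128$, so $3\tau\le25\sqrt{K/N}$. Condition (3.1) holds with $V=(1+2\tau)\sigma_+$ and $v=(1+3\tau)\sigma_+$. By Lemma 3.1, $f(v^2/\sigma^2)\le(1+3\tau)^2f(\sigma_+^2/\sigma^2)$. Theorem 3.1 now gives the bound, with failure probability at most $18se^{-s}+e^{-K}\le19se^{-s}$. ∎

*Proof of Theorem 4.1.* By right-continuity, $1/2\le\mathbb E[Z^2\mathbf 1\{|Z|\le\zeta\}]\le\zeta^2$. Hence $n\ge200$, $\tau\le1/5$ and $K\le N/1600$.

Consider a clean block. Markov's inequality gives $\Pr(\widehat\sigma_j^2>8\sigma^2)\le1/8$. Let $\bar Z$ and $S$ be the block averages of $Z_i$ and of $Z_i^2\mathbf 1\{|Z_i|\le\zeta\}$. Then
$$
\widehat\sigma_j^2/\sigma^2\ge S-\bar Z^2,\qquad\mathbb ES\ge1/2,\qquad\operatorname{Var}S\le\zeta^2\,\mathbb ES/n .
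$$
By Chebyshev's inequality,
$$
\Pr(\widehat\sigma_j^2<\sigma^2/4)\le\Pr(S<3/8)+\Pr(\bar Z^2>1/8)\le\frac{32\zeta^2}n+\frac8n\le\frac{48\zeta^2}n\le\frac18 .
$$
The median argument shows that $V=3\,\mathrm{median}(\widehat\sigma_j)$ lies in $[1.5\sigma,\,3\sqrt8\,\sigma]$ with probability at least $1-2e^{-K}$. Then (3.1) holds with $v=8.7\sigma$.

For $\rho=8.7^2$ we have $f(\rho)<23$, $(2+\rho)/2<39$ and $(1+\tau)\sigma+v<10\sigma$. Theorem 3.1 gives the bound, with failure probability at most $18se^{-s}+3e^{-K}\le21se^{-s}$. ∎

### 5.6. Proofs of Theorem 3.3 and Corollary 4.1.

*Proof of Theorem 3.3.* Let $\mu=0$, and use the notation of Section 5.4 with $\tau=\tau_N$. By Lemma 3.3,
$$
G_0:=\sup_{t\ge0}\Big[\sum_i\log(1+t\xi_i)-Nt\Big]=O_P(1).
$$
Work on the event in the hypothesis. There $1/w_i\le1+b\bar\sigma^2\xi_i$, so (2.3) and (5.1) give
$$
\sum_i\log(1/w_i)\le G_0+Nb\bar\sigma^2\le G_0+(1-\tau)r .
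$$
Since $\log(1/w)\ge(1-w)+(1-w)^2/2$ for $0<w\le1$, it follows that
$$
\tau r+\frac12\sum_i(1-w_i)^2\le G_0 .
$$
For any $a>0$, the Cauchy–Schwarz inequality then yields
$$
\sqrt N\,|\widehat\mu-\bar X_N|\le\frac1{\sqrt N}\sum_i(1-w_i)|X_i-m|\le\frac{(a+\sigma)G_0}{\sqrt N\,\tau}+\Big(\frac{2G_0}N\sum_iX_i^2\mathbf 1\{|X_i|>a\}\Big)^{1/2}.
$$
Letting first $N\to\infty$ and then $a\to\infty$ proves the convergence in probability.

By Section 5.5, the hypothesis holds for $\widehat\mu_K$ with $\tau_N=\sqrt{8/n}\ge8\sqrt{K/N}$. It also holds for $\widetilde\mu_K$ when $K\to\infty$ and $K=o(N)$. ∎

*Proof of Corollary 4.1.* Asymptotic normality has just been proved. For large $N$, Theorem 4.1 applies, and $1+39/\log(1/D_s)\le\sqrt{1+\eta}$ for all $s\le K$, because $D_s\le D(\sqrt{2K/N})\to0$.

Choose $s_0\ge1$ such that $42se^{-\eta s}\le2$ for all $s\ge s_0$. For $s_0\le s\le K/2$, the claim is Theorem 4.1 at level $(1+\eta)s$. For $s\le s_0$, the distribution functions converge uniformly to the normal one, so the probability is at most $e^{-s}+o(1)$ uniformly in $s$. This is at most $2e^{-s}$ for large $N$. ∎

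### 5.7. Proofs of the lower bounds.

Let $P'\ll P$, with means $\mu'$ and $\mu$, and put $\ell=\sum_i\log\frac{dP'}{dP}(X_i)$. For every event $\mathcal A$ and every real $x$,
$$
\Pr\nolimits_P(\mathcal A)\ge e^{-x}\Pr\nolimits_{P'}\big(\mathcal A\cap\{\ell\le x\}\big). \tag{5.6}
$$
This change of measure is classical [1]. In [5] it is applied to pairs of Poisson distributions, which our first construction approximates.

*Proof of Theorem 3.4(i).* Let $\rho=\sigma_+^2/\sigma^2$ and $s=s_N$. Choose $L^2/f(\rho)<\theta_0<\theta_1<\theta<1$. We construct $P\in\mathcal P_{2,\sigma}$ and $P'\in\mathcal P_{2,\sigma_+}$ such that
$$
\mu'-\mu\sim\sigma\sqrt{\theta_0f(\rho)s/N}\qquad\text{and}\qquad\ell/s\to\theta_0\ \text{ in probability under }P'.
$$

If $\rho=1$, take $P=\mathcal N(0,\sigma^2)$ and $P'=\mathcal N(\sigma\sqrt{2\theta_0s/N},\sigma^2)$. Under $P'$ we have $\ell\sim\mathcal N(\theta_0s,2\theta_0s)$.

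If $\rho>1$, define $p$ and $p'<1/2$ by
$$
Np\,(\rho\log\rho-\rho+1)=\theta_0s,\qquad p'(1-p')=\rho\,p(1-p).
$$
Then $p\to0$, $Np\to\infty$ and $p'\sim\rho p$. Let $P$ and $P'$ put masses $p$ and $p'$, respectively, at the point $\sigma/\sqrt{p(1-p)}$, and the remaining mass at $0$. Their variances are $\sigma^2$ and $\sigma_+^2$, and $\mu'-\mu\sim\sigma(\rho-1)\sqrt p$, as required. If $S$ is the number of nonzero observations, then
$$
\ell=S\log\frac{p'}p+(N-S)\log\frac{1-p'}{1-p}.
$$
Under $P'$ we have $S/(Np)\to\rho$ in probability. Hence $\ell/(Np)\to\rho\log\rho-\rho+1$, which means that $\ell/s\to\theta_0$.

Now let $\mathcal A=\{|T_N-\mu'|\le C_0/\sqrt N\}$. By (3.2) and (5.6), $\Pr_P(\mathcal A)\ge e^{-\theta_1s}/2\ge e^{-\theta s}$ for large $N$. On $\mathcal A$ we have $|T_N-\mu|>L\sigma\sqrt{s/N}$ for large $N$, because $s\to\infty$. ∎

*Proof of Theorem 3.4(ii).* Choose $\theta<1$ with $\sqrt\theta(\sigma+\sigma_+)>L$, and let $p=\theta O_N/N$. Let $P$ put mass $p$ at $-\sigma/\sqrt{p(1-p)}$, and let $P'$ put mass $p$ at $\sigma_+/\sqrt{p(1-p)}$. Both have their remaining mass at $0$. Then $P\in\mathcal P_{2,\sigma}$, $P'\in\mathcal P_{2,\sigma_+}$ and $\mu'-\mu\ge(\sigma+\sigma_+)\sqrt p$.

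Moving every nonzero point of a sample from $P$ to the nonzero atom of $P'$ produces a sample from $P'$. The adversary does so whenever there are at most $O_N$ such points, which happens with probability tending to $1$. By (3.2), $|T_N-\mu'|\le C_0/\sqrt N$ with probability at least $3/4-o(1)$. The claim follows because $O_N\to\infty$. ∎

*Proof of Proposition 4.1.* Estimators $T_N$ with the stated property are consistent under every law with finite variance. Let $P$ be the Pareto law with $\Pr(X>x)=x^{-3}$ for $x\ge1$. Taking $s=cN$ in (1.1), with $c$ and $C$ the constants for $P$, gives
$$
\Pr\nolimits_P\big(|T_N-\mu|>C\sigma\sqrt c\big)\le2e^{-cN}.
$$

For $a>1$, let $P'=(1-a^{-1/2})P+a^{-1/2}P(\,\cdot\mid X>a)$. This law has finite variance, and $\mu'-\mu=3(a-1)/(2\sqrt a)$. By convexity, its Kullback–Leibler divergence from $P$ is at most $3a^{-1/2}\log a$. Fix $a$ so large that $\mu'-\mu>C\sigma\sqrt c$ and the divergence is below $c/2$.

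Under $P'$, both $|T_N-\mu|>C\sigma\sqrt c$ and $\ell\le cN/2$ hold with probability tending to $1$, by consistency and the law of large numbers. By (5.6), the first event has probability at least $e^{-cN/2}/2$ under $P$ for large $N$. This contradicts the bound above. ∎
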